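# Band Locking, Exact Periods and Loss of Conduction in Stretched Multiband Atomic Wires

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the ground state of an infinite straight wire with any number of tight-binding bands, allowing all periodic, quasiperiodic and disordered arrangements of the atoms. For exponential hopping and repulsion, the wire is an insulator, and its period is the least common denominator of the band fillings when these are rational. Bands with different Fermi wave numbers can exchange charge and lock to one filling, and we give a necessary and sufficient condition for this. For the spin-polarized p bands of aluminum, the condition gives a trimerized ground state in a window of orbital energies that is open at every admissible tension. At large elongation, a generic wire of rational valence is exactly periodic, and we obtain the boundaries between dimers, trimers and tetramers in closed form. Finally, we prove that these periods and gaps persist in the global ground state under all sufficiently small smooth finite-range changes of the Hamiltonian.

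## 1. Introduction

Ono, Yamasaki, Egami and Hirose [1] found by first-principles calculations that a stretched gold wire dimerizes and stops conducting, whereas a spin-polarized aluminum wire remains equally spaced and metallic. They tested only dimerization and left longer periods open. Related calculations had found magnetism in aluminum wires [2] and suggested tetramerization [3]. Ono and Hirose [4] subsequently compared three distortion patterns in cells of up to eight atoms and obtained antiferromagnetically ordered trimers. A finite comparison of this kind cannot exclude longer periods, soliton lattices or incommensurate structures.

Global results are known mainly for one band. Kennedy and Lieb [5] proved that a half-filled chain has period at most two, and Lieb and Nachtergaele [6] included electron interactions. Brazovskii, Dzyaloshinskii and Krichever solved an integrable single-band chain at arbitrary filling [7], and unequal spin populations were treated in a continuum model [8]. Departures from integrability have been studied perturbatively [9] and numerically [10]. Periodic solutions of the weakly coupled Holstein chain at rational density were constructed in Ref. [11], without a comparison with all other structures. The idea that subbands can equalize their densities to open a gap appears in the theory of interacting quantum wires [12].

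Here we solve the multiband extension of the model of Ref. [7] and find exactly when its bands lock. We then remove the integrability assumption in a neighborhood of every strictly locked state. To our knowledge, neither the locking criterion nor this global stability theorem has appeared before. All results are analytical and concern tight-binding Hamiltonians with classical ions.

Section 2 introduces the model and an exact energy identity. Section 3 gives the results and their proofs, and Sec. 4 states the conclusions and their scope.

## 2. Model and method

Let $r_j$ be the bond lengths, put $t_j=e^{-(r_j-r_0)/\ell}$, and define $(T\psi)_j=t_{j-1}\psi_{j-1}+t_j\psi_{j+1}$. Each of $g$ channels, labeled by orbital and spin, has the Hamiltonian
$$H_\alpha=\varepsilon_\alpha\pm c_\alpha T,\qquad c_\alpha>0 .$$
The channels share $Z$ electrons per atom, $0<Z<g$. A bond has the additional energy $At_j^2+F_0r_j$, with $A>0$. At a tension $F<F_0$, the enthalpy per atom is, up to a constant,
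$$\mathcal H=E_{\rm band}+\langle At_0^2-P\ln t_0\rangle,\qquad P=(F_0-F)\ell>0. \tag{1}$$
Stretching the wire decreases $P$.

A *structure* is any translation-invariant probability law for $(t_j)$ with $t_j$ bounded above and $\langle\ln t_0\rangle$ finite. A periodic wire is represented by the average over its translates. A *ground state* minimizes $\mathcal H$ over all structures. It therefore also minimizes the energy at its own mean spacing.

The density of states $\nu$ is defined by $\int\phi\,d\nu=\langle\phi(T)_{00}\rangle$. It is even, so the signs in $H_\alpha$ are immaterial, and $\int x^2d\nu=2\langle t_0^2\rangle$. It obeys the Thouless inequality
$$\gamma(x):=\int\ln|x-y|\,d\nu(y)-\langle\ln t_0\rangle\ge0 . \tag{2}$$
Indeed, the corner element of the resolvent of an $L$-site section has modulus $t_1\cdots t_{L-1}/|\det(z-T_L)|\le1/\operatorname{Im}z$. Average the logarithm, divide by $L$, and let $L\to\infty$ and then $\operatorname{Im}z\to0$. In particular, $\nu$ has no atoms.

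In channel $\alpha$, the pair of levels $\pm x$ of $T$ holds $n_\alpha\in\{0,1,2\}$ electrons. We call $n=(n_\alpha)$ a *pattern* and write
$$N(n)=\sum_\alpha n_\alpha,\qquad \varepsilon(n)=\sum_\alpha n_\alpha\varepsilon_\alpha,\qquad c(n)=\sum_{n_\alpha=1}c_\alpha .$$
Then $\mathcal H=\max_\mu(\Omega_\mu+\mu Z)$, where
$$\Omega_\mu=\tfrac12\int(Ax^2-f)\,d\nu-P\langle\ln t_0\rangle,$$
$$f(x)=\sum_{\alpha,\pm}(\mu-\varepsilon_\alpha\pm c_\alpha x)_+=\max_n\,[c(n)|x|-\varepsilon(n)+\mu N(n)] .$$
The function $f$ is convex and piecewise linear. Its kinks are the points $\pm(\varepsilon_\alpha-\mu)/c_\alpha$, and away from them the maximizing pattern $n(x)$ is unique. The fillings are $\rho_\alpha=\frac12\int n_\alpha(x)\,d\nu$.

Our method draws on the sum rules of Refs. [13,14] and is related to the log-gas description of the Toda chain [15]. Let $\sigma$ be the equilibrium measure of mass $P$ in the field $Ax^2-f$ [16]. It is the unique compactly supported positive measure of that mass for which, with some constant $\lambda$,
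$$\Psi(x):=Ax^2-2\int\ln|x-y|\,d\sigma(y)-\lambda\ \ge\ f(x), \tag{3}$$
with equality on $\mathcal E=\operatorname{supp}\sigma$. The function $\Psi$ is even and continuous. Substitution gives, for every structure,
$$\Omega_\mu=\frac\lambda2+\int\gamma\,d\sigma+\frac12\int(\Psi-f)\,d\nu . \tag{4}$$
Both integrals are nonnegative. We call $\{\Psi=f\}$ the *contact set*. Below, $C$ and $c$ without an index or argument denote positive constants.

**Lemma 1.**

(a) The contact set contains no kink, and meets each linear piece of $f$ in at most one interval or point. These intervals form $\mathcal E$.

(b) On each band $[a,b]$ of $\mathcal E$, the density of $\sigma$ is $\sqrt{(x-a)(b-x)}$ times a smooth positive function. Near $\mathcal E$, $\Psi-f\ge c\operatorname{dist}(x,\mathcal E)^{3/2}$.

(c) The set $\mathcal E$ and the slopes of $f$ on it determine $\sigma$.

(d) Let $m=\min(Ax^2-f)$, and let $R$ be the largest contact point. On the contact set,
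$$Ax^2-f(x)\le m+2P+P\ln(4AR^2/P). \tag{5}$$
Moreover, $R$ is bounded uniformly in $\mu$ for bounded $P$.

*Proof.* (a) Suppose that a kink $x_0$ is a contact point. The symmetric second difference of $\Psi$ at $x_0$ with step $s$ is then at least $2cs$, so
$$\int\ln\left|1-\frac{s^2}{(x_0-y)^2}\right|d\sigma(y)\le As^2-cs .$$
The left side grows only logarithmically at large $s$. Its integral against $ds/s^2$ over $(s_0,\infty)$ thus tends to $-\infty$ as $s_0\to0$. But $\ln|1-s^2/y^2|/s^2$ has integral zero over $s>0$ and changes sign once, from negative to positive. All its tail integrals are nonnegative, a contradiction.

Off $\mathcal E$,
$$\Psi''(x)=2A+2\int(x-y)^{-2}d\sigma(y)>0. \tag{6}$$
If a gap lay between two contact points on one linear piece, strict convexity would give $\Psi<f$ there. This proves (a).

(b) The restriction of $\sigma$ to a band is, on a slightly larger interval, an equilibrium measure in an analytic field $2Q$ that includes the potential of the other bands. Here $Q''\ge A$. The one-interval formula [16] gives its density as $\pi^{-1}\sqrt{(x-a)(b-x)}$ times the arcsine average over $y$ of $[Q'(x)-Q'(y)]/(x-y)$. Equation (6) then gives $\Psi''\ge c\operatorname{dist}(x,\mathcal E)^{-1/2}$ next to a band, and we integrate twice.

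(c) The difference of the Cauchy transforms of two such measures is continuous up to the real axis. It is imaginary on $\mathcal E$ and real elsewhere. Its square is therefore entire and vanishes at infinity, so it is zero.

(d) The function $Ax^2-f$ is a minimum of parabolas, so it is at most $m+A(x-x_0)^2$, where $x_0$ is a minimum point. Average (3) over the arcsine law of $[x_0-2s,x_0+2s]$, whose logarithmic potential is at least $\ln s$. This gives $\lambda\le m+2As^2-2P\ln s$. On the contact set, $Ax^2-f\le\lambda+2P\ln2R$. Taking $s^2=P/A$ yields (5). At $x=R$ we also have $AR^2-f(R)-m\ge AR^2-R\sum_\alpha c_\alpha$, which bounds $R$. ∎

## 3. Results and discussion

We begin with the general relation between structure and conduction. Let $\omega$ be the ordinary equilibrium probability measure of $\mathcal E$, and let $t_*$ be the logarithmic capacity of $\mathcal E$. Thus $\int\ln|x-y|\,d\omega(y)\ge\ln t_*$, with equality on $\mathcal E$.

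**Theorem 1.** Ground states exist. For a suitable $\mu$, all of them have $\nu=\omega$ and mean spacing $r_0-\ell\ln t_*$, and $\mu$ lies outside the spectrum of every channel. If the fillings $\rho_\alpha$ are rational with least common denominator $q$, every ground state has minimal period $q$. Otherwise none is periodic.

*Proof.* First fix $\mu$. The monic orthogonal polynomials $p_L$ of $\omega$ have a Jacobi matrix with zero diagonal and bounded entries $t_j$. By Jensen's inequality,
$$t_1\cdots t_L=\|p_L\|_{L^2(\omega)}\ge t_*^L .$$
The zeros of $p_L$ lie in the convex hull of $\mathcal E$, with at most one in each gap. A weak limit of averages over translates of $(t_j)$ is therefore a structure with $\operatorname{supp}\nu\subset\mathcal E$ and $\langle\ln t_0\rangle\ge\ln t_*$. For it,
$$\int\gamma\,d\omega=\ln t_*-\langle\ln t_0\rangle\le0 .$$
Hence $\gamma=0$ almost everywhere on $\mathcal E$, and both integrals in (4) vanish.

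Conversely, any minimizer of $\Omega_\mu$ has $\operatorname{supp}\nu\subset\mathcal E$ and, by Lemma 1(b), $\gamma=0$ almost everywhere on $\mathcal E$. So $\langle\ln t_0\rangle=\ln t_*$. Now (2) gives $\iint\ln|x-y|\,d\nu\,d\nu\ge\ln t_*$, which characterizes $\nu=\omega$. The same applies to its ergodic components. Lemma 1(a) places $\mu$ outside every channel's spectrum.

All minimizers have $t_j$ in an interval $[t_-,t_+]$ independent of $\mu$. The upper bound follows from $t_j\le\|T\|\le R$. For the lower bound, replacing $t_j$ by $\max(t_j,t_-)$ lowers $\Omega_\mu$ if $P/t_->2At_-+2\sum_\alpha c_\alpha$.

By compactness and uniqueness, $\omega$ depends continuously on $\mu$. So does the electron number, which runs from $0$ to $g$. Choose $\mu$ so that it equals $Z$. The ground states are then precisely the minimizers of $\Omega_\mu$.

Every gap of $\mathcal E$ contains a kink, and the $\omega$-mass on one side of a kink is one of the $\rho_\alpha$. In the rational case all band masses are thus multiples of $1/q$. This implies [17] that $\mathcal E=\Delta^{-1}([-2,2])$ for a real polynomial $\Delta=(x/t_*)^q+\cdots$, which maps $\omega$ to the arcsine law. Put $u=t_0\cdots t_{q-1}/t_*^q$. For any structure,
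$$\int\Delta^2d\nu=2\langle u^2\rangle+\sum_{|j|<q}\langle\Delta(T)_{0j}^2\rangle . \tag{7}$$
In a ground state the left side is $2$ and $\langle\ln u\rangle=0$. Jensen's inequality forces $u=1$, and translation invariance gives $t_{j+q}=t_j$. Finally, an insulating wire of period $q'$ has fillings that are multiples of $1/q'$. ∎

The Kubo conductance used in Ref. [1] therefore vanishes in every ground state. For the s band of gold, the two spin channels have $\rho_\alpha=1/2$, and we recover dimerization [5,7].

The model also shows how a two-atom cell can miss the instability. Fix any fillings $\rho_\alpha\le2/5$ and put $t_j=\sqrt y+(-1)^j\sqrt{y'}$. Up to a constant, the enthalpy is
$$A(y+y')-\frac P2\ln(y-y')-\frac2\pi\sum_\alpha c_\alpha\int_0^{\pi\rho_\alpha}\sqrt{y\cos^2k+y'\sin^2k}\,dk ,$$
which is convex in $(y,y')$. At $y'=0$ and the optimal $y$, its $y'$-derivative is
$$\frac Py+\frac1{\pi\sqrt y}\sum_\alpha c_\alpha(2s_\alpha-\operatorname{artanh}s_\alpha),\qquad s_\alpha=\sin\pi\rho_\alpha .$$
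This is positive, since $2s-\operatorname{artanh}s$ is concave, vanishes at $0$, and is positive at $\sin(2\pi/5)$. At such fillings the best two-atom cell is an equally spaced metal at every tension, as in Ref. [1], although that wire is never a ground state.

We next ask when different bands share one filling. Take $Z=1$. For a set $S$ of channels, write $c_S=\sum_{\alpha\in S}c_\alpha$ and $\varepsilon_S=\sum_{\alpha\in S}\varepsilon_\alpha$.

Fix $S$ with $|S|=q\ge3$, and consider one auxiliary channel with hopping $c_S$ and filling $1/q$. Its set $\mathcal E$ consists of $[-e_1,e_1]$ and $\pm[e_2,e_3]$. Let $\Psi_S$ be its function (3). By Lemma 1, $\Psi_S$ is unique, convex and continuously differentiable. It vanishes on the central band and has slope $c_S$ on $[e_2,e_3]$. Define
$$B(v)=\max_{x\ge0}\,[vx-\Psi_S(x)],\qquad v\ge0 .$$
Then $B$ is strictly convex, $B(0)=0$, and $B(v)>0$ for $v>0$.

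**Theorem 2.** Define $\mu$ by $\varepsilon_S-q\mu=B(c_S)$. The ground states have $\rho_\alpha=1/q$ for all $\alpha\in S$ if and only if
$$\varepsilon_{S'}-|S'|\mu\ge B(c_{S'})\quad\text{for every set }S'\text{ of channels}. \tag{8}$$
Their minimal period is then $q$.

*Proof.* Assume (8). Then $\mu<\varepsilon_\alpha$ for all $\alpha$, so the maximizing patterns are subsets of the channels, and (8) says that $f\le\Psi_S$. Equality holds on the central band through the empty pattern, and on the outer bands through $S$. The auxiliary measure thus satisfies (3) for the multiband wire, and Theorem 1 gives the fillings.

Conversely, suppose these fillings occur at a chemical potential $\mu'$. The occupied parts of $\mathcal E$ for $\alpha\in S$ are tails of equal mass, so they coincide. Only the patterns $\emptyset$ and $S$ occur. Hence $\sigma$ satisfies (3) with $f$ replaced by $(c_S|x|-\varepsilon_S+q\mu')_+$, at filling $1/q$. Theorem 1 and Lemma 1(c) give $\Psi=\Psi_S$. Equality on the outer bands gives $\mu'=\mu$, and $\Psi_S\ge f$ gives (8). ∎

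The criterion can be evaluated by quadrature. The analytic function $\Psi_S'(z)=2Az-2\int(z-y)^{-1}d\sigma(y)$ has constant real part on each band. Reflection and its behavior at infinity give
$$\Psi_S''(z)=\frac{2Az(z^2-w)}{\sqrt{\prod_{i=1}^3(z^2-e_i^2)}},\qquad w=\frac{e_1^2+e_2^2+e_3^2}2-\frac PA .$$
Its integrals over $[e_2,e_3]$ and $[e_1,e_2]$ are $0$ and $c_S$. For $q=3$, $\Delta$ is an odd cubic, and the filling condition reads $e_3=e_1+e_2$. This is the single-band solution of Ref. [7] in our variables.

For aluminum, let one 3p electron per atom occupy the $p_z$ orbital along the wire and the degenerate $p_x,p_y$ orbitals. Put $\eta=\varepsilon_z-\varepsilon_x$. Let the spin splitting $2h$ be large enough that (8) holds strictly for every set containing a minority-spin channel, and let $S$ be the three majority channels.

By strict convexity of $B$, the condition for $\{x,y\}$ implies that for $\{x\}$, and the conditions for $\{z\}$ and $S$ imply that for $\{z,x\}$. The three bands therefore lock into a trimerized insulator exactly when
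$$\tfrac32B(c_z)-\tfrac12B(c_z+2c_x)\ \le\ \eta\ \le\ B(c_z+2c_x)-\tfrac32B(2c_x). \tag{9}$$
The width of this window is
$$\tfrac32\,[B(c_z+2c_x)-B(c_z)-B(2c_x)]>0$$
for every $P>0$. Trimerization thus requires no tuning of the Fermi wave numbers of the undistorted wire.

The splitting may be replaced by a Stoner energy $-IM^2/4$, where $|M|\le1$ is the moment per atom. Optimality of the trimer at splitting $2h$ shows that lowering $|M|$ saves at most $h(1-|M|)$ in the remaining enthalpy. It costs at least $I(1-|M|)/4$ in exchange. For $I>4h$ the polarization is therefore spontaneous.

We now turn to large elongation, for arbitrary bands and rational $Z$. Call a ground state *strictly locked* if, for some choice of $\mu$ in Theorem 1,

- $\Psi>f$ outside $\mathcal E$, and
- $\mathcal E$ carries one pattern, or two patterns with different $N$.

In this case the electron count fixes the weights of the patterns, so the fillings are rational. The states of Theorem 2 are strictly locked when (8) is strict for $S'\ne\emptyset,S$, in particular in the interior of (9).

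Put $E(n)=\varepsilon(n)-c(n)^2/4A$, and form the lower convex hull of the points $(N(n),E(n))$.

**Theorem 3.** Suppose that the point of the hull at $N=2Z$ is a vertex belonging to a single pattern, or lies inside an edge containing exactly two patterns. Let $w_n$ be its barycentric weights. For all sufficiently small $P$, the ground states are strictly locked, with
$$\rho_\alpha=\tfrac12\sum_n w_n n_\alpha .$$

*Proof.* We have $m=\min_n[E(n)-\mu N(n)]$. By (5), a contact point with pattern $n$ satisfies
$$A\left(|x|-\frac{c(n)}{2A}\right)^2+E(n)-\mu N(n)\le m+O(P|\ln P|), \tag{10}$$
uniformly in $\mu$.

At a vertex, choose $\mu$ so that its pattern is the only minimizer of $E-\mu N$. For small $P$ no other pattern meets the contact set, and the electron number is $Z$.

For an edge of slope $\mu_0$, only its two patterns can meet the contact set when $\mu$ lies in a small fixed interval about $\mu_0$ and $P$ is small. At each end of that interval only one of them occurs, and the two electron numbers lie on opposite sides of $Z$. Some intermediate $\mu$ therefore gives $Z$, with both patterns present. In both cases Lemma 1(a) excludes further contact points. ∎

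The hypothesis fails only on finitely many hypersurfaces in parameter space. By (10), $\mathcal E$ shrinks to finitely many points as $P\to0$. Thus $t_*\to0$, and this is indeed the limit of large elongation.

For polarized aluminum with $\varepsilon_x=0$ and $\eta\ge0$, the patterns $\{x\}$ and $\{z,x\}$ lie above chords. The remaining subsets have $N=0,1,2,3$ and
$$4AE_N=0,\quad 4A\eta-c_z^2,\quad -4c_x^2,\quad 4A\eta-(c_z+2c_x)^2 .$$
The hull at $N=2$ is the least of $(E_1+E_3)/2$, $2E_3/3$ and $E_2$. In each case a supporting slope is negative, so patterns with some $n_\alpha=2$ play no role. At large elongation we obtain:

| Range of $4A\eta$ | $(\rho_z,\rho_x,\rho_y)$ | Period |
|---|---|---|
| below $c_z^2-2c_zc_x-2c_x^2$ | $(1/2,1/4,1/4)$ | 4 |
| between the two thresholds | $(1/3,1/3,1/3)$ | 3 |
| above $c_z^2+4c_zc_x-2c_x^2$ | $(0,1/2,1/2)$ | 2 |

Our last result shows that locking does not depend on the special form of (1). Replace the Hamiltonian by $H=\bigoplus_\alpha H_\alpha+\delta H'$ and add $\delta\langle V'\rangle$ to the enthalpy. Here $H'$ is any translation-covariant Hermitian operator of finite range. Its entries and $V'$ are smooth functions of finitely many neighboring bonds. This allows other pair potentials, unequal decay lengths, hybridization, further-neighbor hopping and spin–orbit coupling. We restrict $t_j$ to an arbitrary compact interval $J\subset(0,\infty)$ containing $[t_-,t_+]$ in its interior.

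**Theorem 4.** Suppose that the ground states at $\delta=0$ are strictly locked with period $q$, at any $P>0$. For sufficiently small $|\delta|$, ground states exist, and every one has minimal period $q$ and a gap at the Fermi level.

*Proof.* We show that leaving the set of unperturbed ground states costs a quadratic amount of energy. The only part of the perturbation that can beat this cost is a winding term, which we cancel by shifting $\mu$.

*Step 1: a smooth lower bound.* Choose a smooth $\phi(y)\ge y_+$ that differs from $y_+$ only slightly, and only on a small interval about $0$. Define
$$G_{\delta,\zeta}=(\mu+\zeta)Z+\langle At_0^2-P\ln t_0+\delta V'-\operatorname{tr}\phi(\mu+\zeta-H)_{00}\rangle .$$
Then $\mathcal H\ge G_{\delta,\zeta}$. For small $\delta$ and $\zeta$, equality holds for $q$-periodic wires near an unperturbed ground state, since their gap stays open with $Z$ electrons below it.

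By strict locking, we can choose $\phi$ so that the smoothed function $\tilde f$ equals $f$ near $\mathcal E$ and is below $\Psi$ off $\mathcal E$. Hence
$$X:=G_{0,0}-\min G_{0,0}=\int\gamma\,d\sigma+\tfrac12\int(\Psi-\tilde f)\,d\nu .$$

For a density $b$ on $J^{\mathbb Z}$, put
$$\|b\|=\sup|b|+\sum_j(1+|j|)^2\sup|\partial_jb|+\sum_{j,k}(1+|j|+|k|)^2\sup|\partial_j\partial_kb| .$$
The density of $G_{\delta,\zeta}$ is smooth in $(\delta,\zeta)$ in this norm, and its derivatives of every order decay faster than any power of the site indices. To see this, cut off $\phi$ beyond the bounded spectrum and expand it in Fourier modes. Then use Duhamel's formula and
$$\|(e^{isH})_{jk}\|\le C_l(1+|s|)^l(1+|j-k|)^{-l},$$
which follows from $l$ commutators with the position operator.

*Step 2: the unperturbed ground states.* Identify $q$-periodic sequences with points $\tau\in J^q$. The ground states form the set $\Gamma$ on which the Floquet discriminant $\Delta_\tau$ equals $\Delta$.

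If diagonal entries are allowed, the periodic Jacobi matrices with discriminant $\Delta$ form a smooth torus. It is parametrized by one Dirichlet point on the double cover of each open gap [17]. Reversing the diagonal reflects these points, $x\to-x$, and $\Gamma$ is the fixed set of this involution.

With one pattern, $\Gamma$ is finite. With two patterns there is one pair of gaps and possibly a central gap, whose Dirichlet point must lie at $0$ on one of its two sheets. Thus $\Gamma$ is one smooth circle or two. In the latter case translation exchanges the circles, since the sheet is given by the sign of $\ln(t_0t_2\cdots t_{q-2}/t_1t_3\cdots t_{q-1})$. Translations modulo $q$ act freely, so the quotient of $\Gamma$ is a single circle. Let $\theta$ be its angle.

*Step 3: a gradient expansion.* Split a sequence into blocks $\tau_m=(t_{mq},\dots,t_{mq+q-1})$. Let $\Gamma'$ be $\Gamma$ or a smooth translation-invariant deformation that is $C^2$-close to it. Let $p_m\in\Gamma'$ be a nearest point to $\tau_m$, and put
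$$D_0=\langle|\tau_0-p_0|^2\rangle,\qquad D_1=\langle|\tau_1-\tau_0|^2\rangle,\qquad D(\Gamma')=D_0+D_1 .$$
Let $W$ be the mean of $\theta(p_1)-\theta(p_0)$, reduced to $(-\pi,\pi]$. For finite $\Gamma$, put $W=0$.

Write $\bar b(\tau)$ for the mean of $b$ in the periodic structure $\tau$. If $\bar b$ and $\nabla\bar b$ vanish on $\Gamma'$, we claim that
$$|\langle b\rangle-\kappa(b)W|\le C\|b\|\,D(\Gamma'). \tag{11}$$
Here $\kappa$ is linear, $|\kappa(b)|\le C\|b\|$, and $\kappa(b)$ depends only on the first derivatives of $b$ on $\Gamma'$.

To prove this, average $b$ over $q$ consecutive translations. Let $b_m(\tau)$ be the gradient of this average with respect to block $m$ at the periodic sequence $\tau$. Then $\sum_mb_m=0$ on $\Gamma'$. Since $\langle|\tau_m-p_0|^2\rangle\le C(1+|m|)^2D$, Taylor's formula gives
$$\langle b\rangle=\sum_m\langle b_m(p_0)\cdot[(\tau_m-p_m)+(p_m-p_0)]\rangle+O(\|b\|D).$$
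In the first term, replace $b_m(p_0)$ by $b_m(p_m)$. The error is of the stated order, and the sum then vanishes by translation invariance.

In the second term, telescope $p_m-p_0$ and evaluate $b_m$ at the start of each step. With the same accuracy, this gives
$$\langle b\rangle=\langle\beta(p_0)\cdot(p_1-p_0)\rangle+O(\|b\|D),\qquad\beta=\sum_m m\,b_m .$$
Because $\sum_mb_m=0$, the form $\beta\cdot dp$ equals $q^{-1}\sum_j j\,\partial_jb\,dt_j$ on $\Gamma'$. Translating a density translates this expression and adds an exact form. For the averaged density it is therefore translation invariant up to an exact form, and so
$$\beta\cdot dp=\kappa\,d\theta+dY$$
for a function $Y$ on $\Gamma'$. Thus $\beta(p_0)\cdot(p_1-p_0)$ equals the increment of $\kappa\theta+Y$ up to $O(\|b\||p_1-p_0|^2)$. The increment of $Y$ has mean zero, which proves (11). For finite $\Gamma$ we take $\kappa=0$.

*Step 4: the quadratic cost.* We show that
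$$X\ge c\,D(\Gamma). \tag{12}$$
Let $d\sigma_0=|\Delta'|\sqrt{4-\Delta^2}\,dx/2\pi$ on $\mathcal E$, a measure of mass $q$. The potential of the semicircle law gives
$$\int\ln|x-y|\,d\sigma_0(y)=q\ln t_*+\tfrac14\Delta(x)^2-\tfrac12-\Lambda(x),$$
where $\Lambda=\frac12\int_2^{|\Delta|}\sqrt{v^2-4}\,dv$ off $\mathcal E$ and $\Lambda=0$ on $\mathcal E$.

Lemma 1(b) and strict locking give $\sigma_0\le C\sigma$, and $\Lambda\le C(\Psi-\tilde f)$ on the bounded range of possible spectra. Using (7), we obtain a translation-averaged form of the sum rule of Ref. [14]:
$$\tfrac12\langle u^2-1-2\ln u\rangle+\tfrac14\sum_{|j|<q}\langle\Delta(T)_{0j}^2\rangle=\int\gamma\,d\sigma_0+\int\Lambda\,d\nu\le CX. \tag{13}$$
Since $t_q/t_0$ is the ratio of two translates of $u$, it follows that $D_1\le CX$.

Next take a periodic $\tau$ near $\Gamma$. The operator $\Delta_\tau(T)$ is the sum of the translations by $\pm q$ [14]. Thus (13) bounds $\int(\Delta-\Delta_\tau)^2d\nu$, and the coefficients of $\Delta-\Delta_\tau$ are $O(\bar X^{1/2})$.

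Periodic Jacobi matrices have global real-analytic coordinates $(x_i,y_i)_{i<q}$, completed by the mean diagonal entry and the geometric mean hopping [18]. Here $x_i^2+y_i^2$ is proportional to the integral of $\operatorname{arccosh}|\Delta_\tau/2|=q\gamma$ over the $i$th gap. The isospectral tori are obtained by fixing these radii and the last two coordinates.

The last two coordinates, and the radii of gaps that are open on $\Gamma$, are smooth functions of $\Delta_\tau$. A gap that is closed on $\Gamma$ lies where $\sigma$ has positive density, so its squared radius is at most $C\bar X$. Hence $\tau$ is within $C\bar X^{1/2}$ of the torus. The nearest point of the torus is unique, so it is fixed by reversal of the diagonal and lies in $\Gamma$. By compactness,
$$\bar X(\tau)\ge c\operatorname{dist}(\tau,\Gamma)^2\quad\text{on }J^q. \tag{14}$$

The density of $X$ has $\kappa=0$. Otherwise, let the blocks travel around a circle of $\Gamma$ in $L$ equal steps. Then $|W|$ is of order $1/L$, with either sign available, while $D=O(L^{-2})$. Equation (11) would give $X<0$.

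We may therefore choose a smooth $Y$ on $J^q$ with $\nabla Y=\beta$ on $\Gamma$. Repeating the expansion of Step 3 about $\tau_0$ gives
$$X=\langle\bar X(\tau_0)\rangle+\langle(\beta-\nabla Y)(\tau_0)\cdot(\tau_1-\tau_0)\rangle+O(D_1)\ge cD_0-C\sqrt{D_0D_1}-CD_1 .$$
Together with $D_1\le CX$, this proves (12).

*Step 5: the perturbed wire.* Near $\Gamma$, $\bar G_{\delta,\zeta}$ is independent of small $\zeta$. By (14) and the implicit function theorem, it has a unique minimum on each small disk normal to $\Gamma$. These minima form a translation-invariant set $\Gamma_\delta$, smoothly $O(\delta)$-close to $\Gamma$.

Let $U(\tau)$ be the minimum value on the disk through $\tau$. Multiply $U-\min U$ by a translation-invariant cutoff equal to $1$ near $\Gamma$, obtaining a function $V\ge0$ on $J^q$.

Moving along the disks, with a cutoff, gives a diffeomorphism $\Phi$ of $J^q$ that commutes with cyclic shifts and maps $\Gamma_\delta$ onto $\Gamma$. Both $V$ and $\Phi-\mathrm{id}$ are $O(\delta)$ with all derivatives. Let $\tilde t_j$ be the first component of $\Phi(t_j,\dots,t_{j+q-1})$. Then $\tilde\tau_0=\Phi(\tau_0)+O(\delta|\tau_1-\tau_0|)$, and (12) gives $X[\tilde t\,]\ge cD(\Gamma_\delta)$.

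Define the remainder
$$\mathcal R=G_{\delta,\zeta}-\min U-\langle V(\tau_0)\rangle-X[\tilde t\,].$$
Its density has norm $O(|\delta|+|\zeta|)$. Near $\Gamma$ we have $\bar{\mathcal R}=(\bar G_{\delta,\zeta}-U)-\bar X\circ\Phi$, and both terms vanish with their gradients on $\Gamma_\delta$. So (11) applies with $\Gamma'=\Gamma_\delta$.

If $\Gamma$ is finite, take $\zeta=0$. Otherwise, note that $\phi(\mu+\zeta-H)=\phi(\mu-H)+\zeta\phi'(\mu-H)$ for all sequences uniformly close to $\Gamma_\delta$, because of the gap. Therefore
$$\kappa(\mathcal R)=\kappa(\mathcal R|_{\zeta=0})-\zeta\kappa_\delta,\qquad \kappa_\delta=\kappa\big(\operatorname{tr}\phi'(\mu-H)_{00}-Z\big),$$
and $\kappa_\delta$ is continuous in $\delta$.

Suppose that $\kappa_0=0$. Applying (11) to $G_{0,\zeta}-G_{0,0}$ and using (12), we find that $\Gamma$ still minimizes the unperturbed $\Omega_{\mu+\zeta}$ for small $\zeta\ne0$. By Lemma 1(c), $\Psi$ then changes only by a constant. But $f$ changes by $\zeta N(n)$ on the bands, and the two patterns have different $N$. This is a contradiction, so $\kappa_0\ne0$.

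We can thus choose $\zeta=O(\delta)$ with $\kappa(\mathcal R)=0$. For every structure,
$$\mathcal H\ge\min U+\langle V(\tau_0)\rangle+(c-C|\delta|)\,D(\Gamma_\delta).$$
The value $\min U$ is the enthalpy of a periodic wire in $\Gamma_\delta$. For small $\delta$, every ground state therefore has $D(\Gamma_\delta)=0$. It is $q$-periodic and $O(\delta)$-close to $\Gamma$, so its minimal period and its gap persist. ∎

## 4. Conclusion

We have answered the question of longer-period distortions raised in Ref. [1] for a class of multiband tight-binding wires, by comparison with all longitudinal structures. In the solvable model the ground state is always insulating, and condition (8) decides exactly when several bands lock. For the polarized p bands of aluminum it gives the trimer window (9), while large elongation selects period two, three or four. Theorem 4 extends every strictly locked phase to a neighborhood of Hamiltonians that need not be integrable.

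The size of that neighborhood has not been estimated, and we have not fitted parameters to real aluminum. Zigzag geometries, ionic quantum motion and spatially varying exchange are outside the model. In particular, the antiferromagnetic order between trimers found in Ref. [4] is not addressed.
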